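\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\jac}{Jac}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathcal{Z}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\title[A short proof of hyperuniformity of charge]{A short proof of hyperuniformity of charge for Gaussian Weyl-Heisenberg functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haimi, Koliander and Romero proved that, for a Gaussian Weyl-Heisenberg function with radial twisted kernel, the total charge of the zeros in a disk has variance of the order of the radius. We give a short, self-contained proof. The charge is a contour integral of $dF/F$. This integral is purely imaginary, so its variance can be computed without complex conjugation, and circular symmetry then reduces the calculation to a single Gaussian regression. The result is an exact formula for the variance at every radius. The linear bound and the limit are read off from it, under a weaker decay hypothesis, and a factor $2$ in the limiting constant is corrected. We also give brief derivations of the first intensities of charged and uncharged zeros.
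\end{abstract}

\maketitle

\section{Introduction and Results}

A zero of a smooth complex-valued function on the plane carries a sign, or charge, which records the direction in which the phase turns around it. For many random functions these charges are so well balanced that their sum over a large disk fluctuates on the scale of the perimeter rather than the area. Haimi, Koliander and Romero \cite{hkr} established this property, \emph{hyperuniformity of charge}, for a class of Gaussian functions that contains Gaussian entire functions, their covariant derivatives, and short-time Fourier transforms of white noise with Hermite windows. The purpose of this article is to give an elementary proof of their theorem.

\subsection{Gaussian Weyl-Heisenberg functions and standing assumptions}
A \emph{Gaussian Weyl-Heisenberg function} (GWHF) with \emph{twisted kernel} $H\colon\C\to\C$ is a circularly symmetric Gaussian random function $F\colon\C\to\C$ such that
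\begin{equation}\label{eq_cov}
\E\big[F(z)\overline{F(w)}\big]=H(z-w)\,e^{i\Im(z\bar w)},\qquad z,w\in\C.
\end{equation}
Throughout we work under the \emph{standing assumptions} of \cite{hkr}: $H(0)=1$; $|H(z)|<1$ for $z\neq0$; and both $H$ and almost every realization of $F$ are $C^2$ in the real sense.

Let $\jac F$ be the Jacobian determinant of $F$, viewed as a map of $\R^2$. The zeros and the \emph{charged zeros} are described by the random measures
\[
\ZZ_F=\sum_{F(z)=0}\delta_z,\qquad \ZZ^\kappa_F=\sum_{F(z)=0}\sgn\big(\jac F(z)\big)\,\delta_z .
\]

\subsection{Fluctuation of aggregated charge}
The main result is the following.

\begin{theorem}[Hyperuniformity of charge]\label{th_main}
Let $F$ be a GWHF satisfying the standing assumptions. Suppose that $H(z)=P(|z|^2)$, where $P\colon\R\to\R$ is $C^2$ and
\begin{equation}\label{eq_decay}
\sup_{s\geq0}\,s\,\big(|P(s)|+|P'(s)|\big)<\infty .
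\end{equation}
For $r>0$ put
\[
p(r)=\frac{4r^2P'(r^2)^2}{1-P(r^2)^2},\qquad q(r)=\frac{r^4P(r^2)^2}{1-P(r^2)^2}.
\]
Then, for all $z_0\in\C$ and $R>0$,
\begin{equation}\label{eq_exact}
\var\big[\ZZ^\kappa_F(B_R(z_0))\big]
=\frac{R}{\pi}\int_0^{2R}p(r)\sqrt{1-\frac{r^2}{4R^2}}\;dr
+\frac{1}{2\pi}\int_0^{2R}\frac{q(r)}{\sqrt{4R^2-r^2}}\;dr .
\end{equation}
Consequently, there is a constant $C=C_H$ such that $\var[\ZZ^\kappa_F(B_R(z_0))]\leq CR$ for all $z_0\in\C$ and $R>0$, and, uniformly in $z_0$,
\begin{equation}\label{eq_limit}
\lim_{R\to\infty}\frac1R\var\big[\ZZ^\kappa_F(B_R(z_0))\big]
=\frac1\pi\int_0^\infty\frac{4r^2P'(r^2)^2}{1-P(r^2)^2}\,dr<\infty .
\end{equation}
\end{theorem}

The linear bound and the limit are the content of \cite[Theorem 1.14]{hkr}. There it is assumed that $s^2(|P(s)|+|P'(s)|+|P''(s)|)$ is bounded for $s\geq 0$, which implies \eqref{eq_decay}.

\begin{rem}[The limiting constant]\label{rem_const}
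In the arXiv version of \cite{hkr}, to which all our references point, the limit is printed with $2r^2$ in place of $4r^2$. The discrepancy comes from the proof of \cite[Lemma 8.3]{hkr}, where the area of $B_1(0)\setminus B_1(w)$ is taken to be asymptotic to $|w|$ as $w\to0$. That area is asymptotic to $2|w|$, and with this change the argument of \cite{hkr} also yields \eqref{eq_limit}. Section \ref{sec_ex} confirms \eqref{eq_limit} against the known value for Gaussian entire functions.
\end{rem}

\subsection{First intensities}
Theorem \ref{th_main} does not rely on the first order results \cite[Theorems 1.6 and 1.12]{hkr}, but these have short proofs too, which we include as a complement. No radial symmetry is needed. With all derivatives evaluated at the origin, let\footnote{This is the matrix $\Omega$ of \cite[Section 3.1]{hkr}. In the statement of \cite[Theorem 1.6]{hkr} the product $H_xH_y$ is printed with the opposite sign.}
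\begin{equation}\label{eq_Omega}
\Omega=\begin{bmatrix}
-H_{xx}+H_x^2 & -H_{xy}+H_xH_y-i\\
-H_{xy}+H_xH_y+i & -H_{yy}+H_y^2
\end{bmatrix},
\qquad \Delta_H=\det\Omega .
\end{equation}

\begin{theorem}[First intensities]\label{th_first}
Let $F$ be a GWHF satisfying the standing assumptions. Then $\ZZ_F$ and $\ZZ^\kappa_F$ are stationary, $\Delta_H\geq0$, and for every Borel set $E\subset\C$ of finite area,
\[
\E\big[\ZZ_F(E)\big]=\frac{1}{2\pi}\,\frac{\Delta_H+2}{\sqrt{\Delta_H+1}}\,|E|,
\qquad
\E\big[\ZZ^\kappa_F(E)\big]=\frac{|E|}{\pi}.
\]
\end{theorem}

\subsection{Method and earlier work}
The proof of hyperuniformity in \cite{hkr} uses the two-point Kac-Rice formula. It conditions a six-dimensional Gaussian vector, applies Wick's formula, and recognizes the outcome of a long symbolic computation as a derivative. The terms of order $R^2$ are then seen to cancel by comparison with the first intensity of the uncharged zeros.

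Feldheim, Haimi, Koliander and Romero \cite{fhkr} start instead from Poincar\'e's index formula, as we do, and estimate correlations between quotients of twisted derivatives of $F$ by $F$. They obtain the bound $O(R)$ also for non-radial kernels and non-zero means, which we do not treat. They assume $H\in C^6$, and their theorem does not give the limit.

Computing variances through winding numbers is an old idea. For Gaussian Taylor series, a formula for the variance of the number of zeros in a disk goes back to Kahane \cite[p.~195]{kahane}; see also \cite{feldheim,bs} for other analytic settings. Closest to our argument is the work of Buckley and Feldheim \cite{bf} on the winding of a stationary Gaussian process $f$, which makes rigorous and extends a formula of Le Doussal, Etzioni and Horovitz \cite{deh}. They expand the variance of $\int\Im(f'/f)$, and so need the correlations of $f'/f$ both with itself and with its conjugate. The second of these involves a logarithm and second derivatives of the covariance, which are afterwards removed by integration by parts. Our intermediate identity \eqref{eq_var_k} could also be reached along that route.

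The simplification made here is that, on a closed curve, $\int f'/f$ is \emph{already} purely imaginary. We can square it as it stands, so that only the first correlation appears, and circular symmetry makes that one easy to compute. (Unconjugated correlators are used in the same way for winding numbers of random matrices in \cite{bhwgg}.) The two identities in Lemma \ref{lemma_quot} are known: they are cases of \cite[Lemma 3.1(a),(b)]{bf}, which extends an exercise in \cite{kahane}. The bound in that lemma is a crude substitute for \cite[Lemma B.2]{feldheim}. We prove all three in full. Besides elementary facts about Gaussian vectors, the proof of Theorem \ref{th_main} quotes only Sard's theorem and the index formula.

\subsection{Organization}
Section \ref{sec_pre} collects standard facts and Section \ref{sec_prep} contains two lemmas. Theorem \ref{th_main} is proved in Section \ref{sec_var}, and Theorem \ref{th_first} in Section \ref{sec_first}. Section \ref{sec_ex} discusses examples.

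\section{Preliminaries}\label{sec_pre}

\subsection{Gaussian vectors}
All Gaussian vectors are complex and circularly symmetric. Thus any two components satisfy $\E[U]=\E[V]=\E[UV]=0$, and two groups of components are independent as soon as all covariances $\E[U\overline V]$ between the groups vanish. A \emph{standard} Gaussian variable has $\E|\xi|^2=1$. We write $\|U\|_a=(\E|U|^a)^{1/a}$.

Difference quotients of $F$ are Gaussian and converge almost surely, hence in $L^2$. Therefore $F$ and its first derivatives are jointly Gaussian, and their covariances are found by differentiating \eqref{eq_cov}. At the origin this gives
\begin{equation}\label{eq_jet}
\begin{gathered}
\E[F_x\overline F]=H_x,\qquad \E[F_y\overline F]=H_y,\\
\E|F_x|^2=-H_{xx},\qquad \E|F_y|^2=-H_{yy},\qquad \E[F_x\overline{F_y}]=-H_{xy}-i .
\end{gathered}
\end{equation}

\subsection{Twisted shifts}\label{sec_shift}
For $\zeta\in\C$, the function $z\mapsto e^{-i\Im(z\bar\zeta)}F(z+\zeta)$ again has covariance \eqref{eq_cov}, and so has the same law as $F$. A smooth unimodular factor changes neither the zeros nor the Jacobian at a zero. Hence $\ZZ_F$ and $\ZZ_F^\kappa$ are stationary.

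\subsection{The index formula}
Suppose that $F\colon\C\to\C$ is $C^1$, has no zeros on $\partial B_R(0)$, and has $\jac F\neq0$ at each zero. Poincar\'e's index formula (see, e.g., \cite[\S6]{milnor}) says that the total charge in the disk is the winding number along its boundary:
\begin{equation}\label{eq_index}
\int_0^{2\pi}\frac{f'(t)}{f(t)}\,dt=2\pi i\,\ZZ^\kappa_F(B_R(0)),\qquad f(t)=F(Re^{it}).
\end{equation}

\section{Preparatory Calculations}\label{sec_prep}

We first check, by the usual transversality argument, that \eqref{eq_index} applies to a GWHF.

\begin{lemma}\label{lemma_generic}
Let $F$ be a GWHF satisfying the standing assumptions and let $\Gamma$ be a circle. Almost surely, $F$ has no zeros on $\Gamma$, and $\jac F\neq0$ at every zero of $F$.
\end{lemma}

\begin{proof}
Fix $a\in\C$, and let $K(z)=\E[F(z)\overline{F(a)}]$ and $D_a=\{K\neq0\}$, an open neighborhood of $a$. On $D_a$ write $F=K\cdot(F(a)-\Phi)$. The $C^1$ function $\Phi=F(a)-F/K$ is uncorrelated with $F(a)$, hence independent of it. If $F$ has a zero in $D_a$ that is degenerate or lies on $\Gamma$, then $F(a)$ is a critical value of $\Phi$ or belongs to $\Phi(\Gamma\cap D_a)$. Both sets have zero area, the first by Sard's theorem. Since $F(a)$ has a density, this event has probability zero. Countably many sets $D_a$ cover $\C$.
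\end{proof}

The next lemma contains the only Gaussian computation that we need.

\begin{lemma}[Quotients of Gaussians]\label{lemma_quot}
Let $(X,Y,U,V)$ be a Gaussian vector with $X$ and $Y$ standard. Put $\rho=\E[X\overline Y]$ and $\sigma=\sqrt{1-|\rho|^2}$.
\begin{enumerate}
\item[(a)] $\E[U/X]=\E[U\overline X]$.
\item[(b)] If $\sigma>0$, then $\E\big|\frac{UV}{XY}\big|\leq C\,\|U\|_2\|V\|_2\,\sigma^{-1/2}$, with $C$ an absolute constant.
\item[(c)] If $\sigma>0$ and $\E[U\overline X]=\E[V\overline Y]=0$, then
\[
\E\Big[\frac{UV}{XY}\Big]=\frac{\E[U\overline Y]\;\E[V\overline X]}{1-|\rho|^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A standard Gaussian $\xi$ has a bounded density and $|z|^{-7/4}$ is locally integrable in the plane, so $m:=\sup_{c\in\C}\E|c+\xi|^{-7/4}$ is finite.

(a) The variable $U-\E[U\overline X]X$ is centered and independent of $X$, and $1/X$ is integrable.

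(b) Write $Y=\bar\rho X+\sigma\xi$, with $\xi$ standard and independent of $X$. Conditioning on $X$ gives $\E|XY|^{-7/4}\leq m^2\sigma^{-7/4}$. By H\"older's inequality with exponents $7,\frac72,\frac72,\frac72$,
\[
\E\Big[|UV|\cdot|XY|^{-1/2}\cdot|X|^{-1/2}\cdot|Y|^{-1/2}\Big]
\leq\|UV\|_7\,\big(m^4\sigma^{-7/4}\big)^{2/7}.
\]
Moreover, $\|UV\|_7\leq\|U\|_{14}\|V\|_{14}=\|\xi\|_{14}^2\|U\|_2\|V\|_2$.

(c) Project $U$ and $V$ onto the span of $X$ and $Y$. Since $U\perp X$ and $V\perp Y$,
\[
U=\alpha\,(Y-\bar\rho X)+U_0,\qquad V=\beta\,(X-\rho Y)+V_0,
\]
where $\alpha=\E[U\overline Y]/\sigma^2$, $\beta=\E[V\overline X]/\sigma^2$, and $(U_0,V_0)$ is independent of $(X,Y)$. By circular symmetry, $\E[U_0]=\E[V_0]=\E[U_0V_0]=0$. Conditioning on $(X,Y)$, as (b) allows, we get
\[
\E\Big[\frac{UV}{XY}\Big]
=\alpha\beta\,\E\Big[\frac{(Y-\bar\rho X)(X-\rho Y)}{XY}\Big]
=\alpha\beta\,\E\Big[1+|\rho|^2-\rho\,\frac YX-\bar\rho\,\frac XY\Big].
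\]
By (a), $\E[Y/X]=\bar\rho$ and $\E[X/Y]=\rho$. The right-hand side is therefore $\alpha\beta\sigma^2$.
\end{proof}

\section{Charge Fluctuations}\label{sec_var}

\begin{proof}[Proof of Theorem \ref{th_main}]
By stationarity we may take $z_0=0$. Write $Q=\ZZ^\kappa_F(B_R(0))$.

\medskip
\noindent{\bf Step 1.} \emph{(The denominator).}
By \eqref{eq_jet}, $F_x(0)$ and $F_y(0)$ both have variance $-2P'(0)$, and their covariance is $-i$. The Cauchy-Schwarz inequality gives $-2P'(0)\geq1$. The continuous function $1-P(r^2)^2$ thus equals $-2P'(0)r^2+o(r^2)$ near $0$ with a positive coefficient, is positive for $r>0$, and tends to $1$ at infinity. Hence, for some $c>0$,
\begin{equation}\label{eq_lower}
1-P(r^2)^2\geq c\,\min(r^2,1),\qquad r\geq0 .
\end{equation}

\medskip
\noindent{\bf Step 2.} \emph{(Squaring the winding integral).}
Let $g(t)=e^{-iR^2t}F(Re^{it})$. By Lemma \ref{lemma_generic} and \eqref{eq_index}, almost surely
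\begin{equation}\label{eq_wind}
\int_0^{2\pi}\frac{g'(t)}{g(t)}\,dt=2\pi i\,(Q-R^2).
\end{equation}
By \eqref{eq_cov}, $\E[g(s)\overline{g(t)}]=k(s-t)$, where
\begin{equation}\label{eq_k}
k(t)=P\big(4R^2\sin^2\tfrac t2\big)\,e^{iR^2(\sin t-t)} .
\end{equation}
It follows that $\E[g'(s)\overline{g(t)}]=k'(s-t)$ and $\E|g'(t)|^2=-k''(0)$. Note also that $k'(0)=0$, that $k'(-t)=-\overline{k'(t)}$, and that $|k|$ and $|k'|$ are even and $2\pi$-periodic.

For distinct $s,t\in[0,2\pi)$ we apply Lemma \ref{lemma_quot} to $(X,Y,U,V)=(g(s),g(t),g'(s),g'(t))$. Part (b) and \eqref{eq_lower} give
\[
\E\Big|\frac{g'(s)g'(t)}{g(s)g(t)}\Big|\leq C_{H,R}\,\big|\sin\tfrac{s-t}2\big|^{-1/2},
\]
which is integrable on $[0,2\pi]^2$. So $\int_0^{2\pi}|g'/g|\,dt$ has a finite second moment, and Fubini's theorem applies both to \eqref{eq_wind} and to its square. Since $k'(0)=0$, parts (a) and (c) give
\[
\E\Big[\frac{g'(t)}{g(t)}\Big]=0,\qquad
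\E\Big[\frac{g'(s)g'(t)}{g(s)g(t)}\Big]=\frac{k'(s-t)\,k'(t-s)}{1-|k(s-t)|^2}=-\frac{|k'(s-t)|^2}{1-|k(s-t)|^2}.
\]
The first identity shows that $\E[Q]=R^2$. The square of \eqref{eq_wind} is $-4\pi^2(Q-R^2)^2$, so the second shows that
\begin{equation}\label{eq_var_k}
\var[Q]=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\frac{|k'(s-t)|^2}{1-|k(s-t)|^2}\,ds\,dt
=\frac1\pi\int_0^\pi\frac{|k'(t)|^2}{1-|k(t)|^2}\,dt .
\end{equation}
Now substitute the chord length $r=2R\sin\frac t2$. We have $\frac{dr}{dt}=\frac12\sqrt{4R^2-r^2}$, and the phase in \eqref{eq_k} has derivative $R^2(\cos t-1)=-r^2/2$. Hence
\[
|k(t)|^2=P(r^2)^2,\qquad |k'(t)|^2=r^2(4R^2-r^2)P'(r^2)^2+\tfrac14r^4P(r^2)^2,
\]
and \eqref{eq_var_k} becomes \eqref{eq_exact}.

\medskip
\noindent{\bf Step 3.} \emph{(Conclusions).}
By \eqref{eq_decay} and \eqref{eq_lower}, there is a constant $M$ such that
\[
0\leq p(r)\leq M\min(1,r^{-2}),\qquad 0\leq q(r)\leq M\min(r^2,1).
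\]
The first term of \eqref{eq_exact}, divided by $R$, increases to $\frac1\pi\int_0^\infty p(r)\,dr<\infty$ by monotone convergence. Since $\int_0^{2R}(4R^2-r^2)^{-1/2}\,dr=\pi/2$, the second term lies between $0$ and $\frac M4\min(4R^2,1)$. It is thus bounded, and also at most $MR/2$. This proves the linear bound and \eqref{eq_limit}.
\end{proof}

\section{First Intensities}\label{sec_first}

For the uncharged zeros we use the one-point Kac-Rice formula \cite[Theorem 6.2]{aw}. It states that if a Gaussian field $F\colon\R^2\to\R^2$ has $C^1$ paths, each $F(z)$ has a density $p_z$, and almost surely no zero is degenerate, then the zeros have first intensity $\E\big[|\jac F(z)|\,\big|\,F(z)=0\big]\,p_z(0)$. We evaluate this by writing the Jacobian as a difference of two exponential variables, as is done for Hermite windows in \cite{bmpn}.

\begin{proof}[Proof of Theorem \ref{th_first}]
Stationarity was shown in Section \ref{sec_shift}. The Kac-Rice formula applies by Lemma \ref{lemma_generic}, with $p_z(0)=1/\pi$, and a twisted shift reduces the conditional expectation to the case $z=0$.

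Since $H(-z)=\overline{H(z)}$, the first derivatives of $H$ at $0$ are imaginary and the second ones are real. By \eqref{eq_jet}, the conditional covariance of $(F_x(0),F_y(0))$ given $F(0)=0$ is then the matrix $\Omega$ in \eqref{eq_Omega}. In particular, $\Delta_H\geq0$. The Jacobian $-\Im(F_x\overline{F_y})$ is a Hermitian form in $(F_x,F_y)$, whose matrix $S$ has determinant $-1/4$. Conditionally, it is therefore distributed as $\xi^*\Omega^{1/2}S\Omega^{1/2}\xi$, where $\xi\in\C^2$ has independent standard components.

The matrix $\Omega^{1/2}S\Omega^{1/2}$ has determinant $-\Delta_H/4$. Its trace is the mean of the form, namely $-\Im\,\Omega_{12}=1$. So its eigenvalues are $a$ and $-b$, with $a,b\geq0$, $a-b=1$ and $4ab=\Delta_H$. After diagonalization the form becomes $ae_1-be_2$, where $e_1,e_2$ are independent exponential variables of mean $1$. As $\E\min(ae_1,be_2)=ab/(a+b)$,
\[
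\E|ae_1-be_2|=a+b-\frac{2ab}{a+b}=\frac{a^2+b^2}{a+b}=\frac{\Delta_H+2}{2\sqrt{\Delta_H+1}} .
\]
This proves the first formula.

The positive zeros and the negative zeros each form a stationary process of finite intensity, so $\E[\ZZ_F^\kappa(E)]=\lambda|E|$ for some constant $\lambda$. To find it, let $f(t)=F(e^{it})$. Lemma \ref{lemma_quot}(a) and \eqref{eq_cov} give
\[
\E\big[f'(t)/f(t)\big]=\E\big[f'(t)\overline{f(t)}\big]=i-H_x(0)\sin t+H_y(0)\cos t .
\]
Since $\E|f'(t)/f(t)|\leq\|f'(t)\|_3\|1/f(t)\|_{3/2}$ is bounded in $t$, we may take expectations in \eqref{eq_index} with $R=1$. This gives $2\pi i=2\pi i\cdot\lambda\pi$, that is, $\lambda=1/\pi$.
\end{proof}

\section{Examples}\label{sec_ex}

Condition \eqref{eq_decay} holds whenever $P(s)$ is a polynomial times $e^{-s/2}$. Theorem \ref{th_main} thus covers the poly-entire functions and the short-time Fourier transforms with Hermite windows considered in \cite[Section 6]{hkr}.

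For the Gaussian entire function, $P(s)=e^{-s/2}$ and every charge is $+1$. The limit \eqref{eq_limit} is then
\[
\frac1\pi\int_0^\infty\frac{r^2}{e^{r^2}-1}\,dr=\frac1\pi\sum_{n\geq1}\frac{\sqrt\pi}{4n^{3/2}}=\frac{\zeta(3/2)}{4\sqrt\pi}.
\]
By \cite[Theorem 1]{bs}, the increment of the argument of this function along a circle of radius $R$ has variance asymptotic to $\frac{\sqrt\pi}2\zeta(3/2)\cdot2\pi R$. Dividing by $4\pi^2R$ gives the same value, which confirms the constant discussed in Remark \ref{rem_const}.

\end{document}
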